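\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\title{Holomorphic sectional curvature of K\"ahler--Einstein hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small{\bf Abstract.} We prove that the K\"ahler--Einstein metric of a smooth
hypersurface of general type in $\bP^{n+1}$, $n\geq 2$, always has positive
holomorphic sectional curvature in some direction. Thus the hyperbolicity of
hypersurfaces never comes from negative curvature of their canonical metric.
The same holds for ample divisors in abelian varieties and for pluricanonical
divisors of high degree in compact ball quotients.}
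\end{quote}

Let $X$ be a smooth hypersurface of degree $d$ in $\bP^{n+1}$. If $X$ is general
and $d$ is large, then $X$ is Kobayashi hyperbolic (\cite{Siu}, \cite{Bro}; see
\cite{BK} for a polynomial bound on $d$). Guo, Hou and Xie recently reached the
optimal degree for almost every hypersurface of large dimension \cite{GHX1} and
for general surfaces \cite{GHX2}. The classical way to prove hyperbolicity is
different from all these proofs: one finds a metric of negative holomorphic
sectional curvature and applies the Ahlfors--Schwarz lemma. Mohsen \cite{M}
constructed complete intersections of large codimension on which the induced
metric has this property. On a hypersurface of dimension at least two, the
induced metric is positively curved in the asymptotic directions.

There is another natural candidate. A projective manifold with ample canonical
bundle has a unique K\"ahler metric $\omega$ with
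$\operatorname{Ric}\omega=-\omega$ (\cite{A}, \cite{Y}). On a plane curve, this
is the Poincar\'e metric. Can its holomorphic sectional curvature be negative on
a hypersurface of higher dimension, for instance on a general one of high
degree? We show that this never happens.

\medskip
\noindent{\bf Theorem.} {\em Let $n\geq 2$ and let $X$ be a smooth hypersurface
in a manifold $Y$ of dimension $n+1$, of one of the following kinds:
\begin{itemize}
\item[\rm(a)] $Y=\bP^{n+1}$ and $\deg X\geq n+3$;
\item[\rm(b)] $Y$ is an abelian variety and $X$ is ample;
\item[\rm(c)] $Y$ is a compact ball quotient and $X\in|dK_Y|$, with $d$ larger
than a constant that depends only on $n$.
\end{itemize}
Then the holomorphic sectional curvature of the K\"ahler--Einstein metric of $X$
is positive on some tangent vector.}
\medskip

To our knowledge, the only earlier obstruction for hypersurfaces is Cheung's
inequality $c_2\leq 3c_1^2$ for K\"ahler--Einstein surfaces of negative
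holomorphic sectional curvature \cite{Ch}. It excludes quintic and sextic
surfaces in $\bP^3$, but is satisfied in all higher degrees. The theorem makes no
claim about K\"ahler metrics other than the Einstein one.

Case (c) bears on the theorem of Wu and Yau \cite{WY}, by which a projective
manifold with a K\"ahler metric of negative holomorphic sectional curvature has
ample canonical bundle. Its Einstein metric need not inherit the sign of the
curvature. Indeed, in case (c) the induced metric has negative bisectional
curvature, and after scaling it lies in the class of $\omega$. The normalized
K\"ahler--Ricci flow starting from it converges to $\omega$ \cite{Cao}, and so
develops positive holomorphic sectional curvature.

The plan is the following. The normal sequence of $X$ in $Y$ does not split, so
it gives a nonzero class in $H^1(X,T_X\otimes N^{-1})$, where $N$ is the normal
bundle. As in the work of Calabi and Vesentini \cite{CV}, the Bochner formula for
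this group involves the curvature acting on symmetric two-tensors. In case (a),
it forces an eigenvalue larger than $n$ at some point. We then show that an
Einstein metric of nonpositive holomorphic sectional curvature has no such
eigenvalue. Cases (b) and (c) require, in addition, a study of equality.

\medskip
\noindent{\bf Proof of the theorem.}
We need a pointwise inequality (Proposition~\ref{bound}) and a vanishing theorem
derived from it (Proposition~\ref{vanishing}).

Let $R$ be the curvature tensor of $\omega$ in a unitary frame, and put
$A=-R$. The Einstein condition reads $\sum_kA_{i\bar jk\bar k}=\delta_{ij}$. For
$e\in\bC^n\otimes\bC^n$, set
$$A(e)=\sum A_{i\bar jk\bar l}\,e_{ik}\overline{e_{jl}}.$$
This depends only on the symmetric part of $e$. The holomorphic sectional
curvature is nonpositive exactly when $A(v\otimes v)\geq0$ for all $v$.

\begin{prop}\label{bound}
Let $A$ have the symmetries of a K\"ahler curvature tensor on $\bC^n$,
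$n\geq2$. If $\sum_kA_{i\bar jk\bar k}=\delta_{ij}$ and $A(v\otimes v)\geq0$ for
all $v$, then $A(e)\leq n|e|^2$ for all $e$.
\end{prop}

The example $A(e)=|\sum e_{ii}|^2$ shows that the constant is sharp, and we need
the sharp constant to reach all degrees. Under a sign condition on the
bisectional curvature, the bound follows from a result of Gurvits and Barnum
\cite{GB}. Our proof averages $A(v\otimes v)$ over suitable vectors, a method
that goes back to Berger \cite{Be} and Royden \cite{R}.

We may assume that $e$ is symmetric and $|e|=1$. By the Takagi factorization,
there is a unitary frame in which $e_{ik}=\lambda_i\delta_{ik}$ with
$\lambda_i\geq0$. Put $b_i=\lambda_i^2$, so that $\sum b_i=1$, and
$$h_i=A_{i\bar ii\bar i},\qquad a_{ij}=A_{i\bar ij\bar j},\qquad
c_{ij}=\re A_{i\bar ji\bar j}\qquad(i\neq j).$$
Then $\sum_{j\neq i}a_{ij}=1-h_i$. For $\xi\in\bR_{\geq0}^n$ and $\zeta\in\bC^n$,
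define, with sums over ordered pairs,
$$Q(\xi)=\sum_ih_i\xi_i^2+2\sum_{i\neq j}a_{ij}\xi_i\xi_j,\qquad
C(\zeta)=\sum_{i\neq j}c_{ij}\zeta_i\overline{\zeta_j},$$
$$\Psi(\xi)=-\min\{C(\zeta):|\zeta_i|=\xi_i\text{ for all }i\}.$$
We have $A(e)=g+C(\lambda)$, where $g=\sum b_ih_i$. Since $C$ is real affine in
each $\zeta_i$, the minimum is unchanged if we allow $|\zeta_i|\leq\xi_i$. So
$\Psi$ is nonnegative, and nondecreasing in each $\xi_i$.

Average $A(v\otimes v)$ over the vectors
$v=(\pm\sqrt{\zeta_1},\dots,\pm\sqrt{\zeta_n})$ and their conjugates. The result
is $Q(|\zeta_1|,\dots,|\zeta_n|)+C(\zeta)$. Hence
\begin{equation}\label{basic}
\Psi(\xi)\leq Q(\xi).
\end{equation}
The next three lemmas bound $\Psi$ from below. The letter $\E$ denotes
expectation.

\begin{lem}\label{phases}
Let $S$ be the support of $\xi$, and let $\nu\in\bR^n$ be supported in $S$. If
$\sum_{i\in S}\nu_i^2/(\xi_i^2+\nu_i^2)\leq1$, then $\Psi(\xi)\geq C(\nu)$.
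\end{lem}

\begin{proof}
It suffices to construct a random vector $\zeta$ with $|\zeta_i|=\xi_i$ and
$\E\,\zeta_i\overline{\zeta_j}=-\nu_i\nu_j$ for $i\neq j$. Where $\nu_i=0$, take
$\zeta_i=\pm\xi_i$ with an independent fair sign. Number the other indices
$1,2,\dots$ and put
$$w_i=\frac{\nu_i}{\xi_i^2+\nu_i^2},\qquad t_i=w_i\nu_i,\qquad
s_k=\sum_{i\leq k}t_i,\qquad Z_k=\sum_{i\leq k}w_i\zeta_i.$$
Note that $w_i^2\xi_i^2=t_i(1-t_i)$. We construct the $\zeta_k$ in turn, starting
with $\zeta_1=\xi_1$, so that $|Z_k|^2=s_k(1-s_k)$ identically. Given
$\zeta_1,\dots,\zeta_k$, set
$$\zeta_{k+1}=\Bigl(-\frac{\nu_{k+1}}{1-s_k}\pm y\sqrt{-1}\Bigr)Z_k,$$
with an independent fair sign and with $y\in\bR$ chosen so that
$|\zeta_{k+1}|=\xi_{k+1}$. Such a $y$ exists because $s_k+t_{k+1}\leq1$ is
equivalent to $\nu_{k+1}^2s_k\leq\xi_{k+1}^2(1-s_k)$. For $i\leq k$ we have
$\E\,\zeta_i\overline{Z_k}=\nu_i(1-s_k)$, hence
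$\E\,\zeta_i\overline{\zeta_{k+1}}=-\nu_i\nu_{k+1}$. Finally,
\[
|Z_{k+1}|^2=s_k(1-s_k)-2s_kt_{k+1}+t_{k+1}(1-t_{k+1})=s_{k+1}(1-s_{k+1}).
\qedhere
\]
\end{proof}

In the next two lemmas we assume that all $\lambda_i$ are positive. For a set $S$
of indices, let $\lambda_S$ be equal to $\lambda$ on $S$ and to $0$ elsewhere.
Given $x>0$ and $l\in S$, let $\xi^l$ be equal to $x$ at $l$, to $1$ on
$S\setminus\{l\}$, and to $0$ elsewhere.

\begin{lem}\label{subset}
Let $|S|=m+1$. Suppose that $x=1$ and $m\geq1$, or that
$x\in\{\frac12,\frac32\}$ and $m\geq3$. Then
$$\sum_{l\in S}\Bigl(\sum_{i\in S\setminus\{l\}}b_i\Bigr)\Psi(\xi^l)
\geq(m+x^2)\,C(\lambda_S).$$
\end{lem}

\begin{proof}
By homogeneity, we may assume that $\sum_{i\in S}b_i=1$. Put
$\rho_l=\sum_{i\in S\setminus\{l\}}c_{li}\lambda_l\lambda_i$ and
$P=C(\lambda_S)=\sum_{l\in S}\rho_l$. We may assume that $P>0$. We claim that
\begin{equation}\label{star}
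\Psi(\xi^l)\geq\frac{r(P-2\rho_l)}{1-b_l}
+\frac{2x\sigma\rho_l}{\sqrt{b_l(1-b_l)}}
\qquad\text{if } r\geq0,\ \ \sigma^2+\frac{m-1}{m}\,r\leq1.
\end{equation}
For $r>0$, take $\nu_l=x\sigma/\sqrt r$ and $\nu_i=\lambda_i\sqrt{r/(1-b_l)}$ on
$S\setminus\{l\}$. By concavity of $t/(1+t)$, the sum in Lemma~\ref{phases} is at
most $\frac{mr}{m+r}+\frac{\sigma^2}{r+\sigma^2}\leq1$, and $C(\nu)$ is the right
side of \eqref{star}. The case $r=0$ follows by continuity.

Let $\vartheta=m(x^2-1)/(m-1)$, or $\vartheta=0$ if $x=1$, and set
$$z_l=\frac{m+1}{m}(1-b_l),\qquad r_l=x^2z_l-\vartheta,\qquad
\sigma_l=x\,\frac{m+1}{m}\sqrt{b_l(1-b_l)}.$$
Then $\sigma_l^2+\frac{m-1}{m}r_l=1-x^2(1-z_l)^2\leq1$. If $r_l\geq0$,
\eqref{star} gives
\begin{equation}\label{one}
(1-b_l)\Psi(\xi^l)\geq r_l(P-2\rho_l)+2x^2z_l\rho_l=r_lP+2\vartheta\rho_l.
\end{equation}
Since $\sum z_l=m+1$, the right sides add up to $(m+x^2)P$. This proves the lemma
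for $x\leq1$, where all $r_l$ are positive.

Let $x=\frac32$. Then $\sigma_l\leq1$, because $m\geq3$. If $2\rho_l\leq P$ for
all $l$, then \eqref{one} remains true when $r_l<0$, by \eqref{star} with $r=0$
and $\sigma=\sigma_l$. If $2\rho_k>P$ for some $k$, apply \eqref{star} at the
index $k$ with $x=\sigma=1$ and $r=0$. It shows that $\Psi\geq4\rho_k>2P$ on the
indicator vector of $S$. By monotonicity, $\Psi(\xi^l)>2P$ for every $l$. The left
side of the lemma then exceeds $2mP\geq(m+\frac94)P$.
\end{proof}

The next lemma is needed only for $n=5$.

\begin{lem}\label{triple}
If $|S|=3$ and $x=\frac45$, then
$\sum_{l\in S}b_l\Psi(\xi^l)\geq\frac{33}{25}\,C(\lambda_S)$.
\end{lem}

\begin{proof}
Assume that $S=\{1,2,3\}$ and $b_1+b_2+b_3=1$. Consider the matrices
$M_{ij}=\sum_lb_l\re\E\,\zeta^l_i\overline{\zeta^l_j}$, where $\zeta^l$ is any
random vector with $|\zeta_i^l|=\xi_i^l$. They form a compact convex set
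$\mathcal K$, and all have the diagonal entries $1-\frac9{25}b_i$. Let $M(\kappa)$
be the matrix with this diagonal and with off-diagonal entries
$-\kappa\lambda_i\lambda_j$. Then $M(0)\in\mathcal K$. Take the largest $\kappa$
with $M(\kappa)\in\mathcal K$. It suffices to show that $\kappa\geq\frac{33}{25}$.

A supporting hyperplane at $M(\kappa)$ gives a nonzero form
$\Gamma(\zeta)=\sum_{i\neq j}\Gamma_{ij}\zeta_i\overline{\zeta_j}$, with real
symmetric coefficients, such that each $\zeta^l$ in a representation of
$M(\kappa)$ almost surely minimizes $\Gamma$ among the vectors of moduli $\xi^l$.

If $\Gamma_{12}\Gamma_{13}\Gamma_{23}\leq0$, all terms of $\Gamma$ can be
minimized at once. A pair with $\Gamma_{ij}\neq0$ then gives
$\kappa\lambda_i\lambda_j\geq x(b_i+b_j)$, so $\kappa\geq\frac85$.

Otherwise $\Gamma_{ij}=w_iw_j$ for real numbers $w_i$, which we order so that
$|w_1|\geq|w_2|\geq|w_3|>0$. Each $\zeta^l$ then minimizes $|\sum w_i\zeta_i|$.
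Suppose that $|w_1|\leq x|w_2|+|w_3|$. For each $l$, the numbers $|w_i|\xi^l_i$
satisfy the triangle inequalities. So $\sum_iw_i\zeta^l_i=0$, and $M(\kappa)$ is
singular. This means that
$$\sum_i\frac{\kappa b_i}{1+(\kappa-\frac9{25})b_i}=1.$$
The left side is strictly increasing in $\kappa$. By concavity in the $b_i$, it is
at most $1$ at $\kappa=\frac{33}{25}$. Hence $\kappa\geq\frac{33}{25}$.

Suppose finally that $|w_1|>x|w_2|+|w_3|$, and let $\alpha_l$ be the angle between
$w_1\zeta^l_1$ and $-w_2\zeta^l_2$. Then $\alpha_2=0$. Each of $\alpha_1$ and
$\alpha_3$ is zero or is opposite to a shortest side of a triangle, so it is less
than $\pi/2$. Moreover
$\sin\alpha_1\leq|w_3|/(x|w_1|)\leq1/(x(1+x))=\frac{25}{36}$, so
$\cos\alpha_1>0.7$. Therefore $\kappa\lambda_1\lambda_2\geq x(0.7\,b_1+b_2)$, and
$\kappa\geq\frac85\sqrt{0.7}>\frac{33}{25}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound} for $n\neq3$]
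By continuity, we may assume that all $\lambda_i$ are positive. Let
$y\in\bR_{\geq0}^{n-1}$ have sum $n/2$. Define a random vector $\xi$ as follows.
Choose an index $k$ with probability $b_k$, put $\xi_k=1$, and place the entries
of $y$ in the other positions in uniformly random order. We claim that
\begin{equation}\label{average}
\frac{1+|y|^2}{n-1}\,C(\lambda)\leq\E\,\Psi(\xi)\leq\E\,Q(\xi)
\end{equation}
for the following vectors, completed by zeros. The number of ones is fixed by the
sum.
$$\begin{array}{lll}
n\text{ even}:&y=(1,\dots,1),&|y|^2=n/2;\\[2pt]
n\geq5\text{ odd}:&y=(1,\dots,1,\frac12),&|y|^2=n/2-\frac14;\\[2pt]
n\geq7\text{ odd}:&y=(1,\dots,1,\frac32),&|y|^2=n/2+\frac34;\\[2pt]
n=5:&y=(\frac54,\frac54),&|y|^2=n/2+\frac58.
\end{array}$$
The second inequality is \eqref{basic}. In the first three rows, let $m$ be the
number of nonzero entries of $y$, and let $x$ be the last of them. Then
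$\E\,\Psi(\xi)$ is the sum over all $S$ of the left side of Lemma~\ref{subset},
divided by $m\binom{n-1}{m}$. As
$\sum_SC(\lambda_S)=\binom{n-2}{m-1}C(\lambda)$ and $m+x^2=1+|y|^2$, we obtain
\eqref{average}. In the last row, Lemma~\ref{triple} gives
$\E\,\Psi(\xi)\geq\frac{25}{16}\cdot\frac16\cdot\frac{33}{25}\cdot3\,C(\lambda)
=\frac{33}{32}C(\lambda)$, as required.

The second moments of $\xi$ are
\begin{align*}
\E\,\xi_i^2&=b_i+(1-b_i)\frac{|y|^2}{n-1},\\
\E\,\xi_i\xi_j&=(b_i+b_j)\frac{n}{2(n-1)}
+(1-b_i-b_j)\frac{n^2/4-|y|^2}{(n-1)(n-2)},
\end{align*}
where the last term is absent if $n=2$. So the outer terms of \eqref{average} are
affine functions of $|y|^2$. By the table, the inequality between them holds at
the value $|y|^2=n/2$. At this value the two moments are $\frac{n}{2(n-1)}$ times
$1+\frac{n-2}{n}b_i$ and $\frac12(1+b_i+b_j)$, respectively. With $h=\sum h_i$, the
Einstein condition now gives
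$$\frac{n+2}{n}\,C(\lambda)\leq h+\frac{n-2}{n}\,g+(n-h)+2(1-g)
=\frac{n+2}{n}\,(n-g).$$
Thus $A(e)=g+C(\lambda)\leq n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound} for $n=3$]
Choose $e$ so that $\Lambda=A(e)$ is maximal, and suppose that $\Lambda>3$. By
maximality in $\lambda$,
$$\rho_l:=\sum_{i\neq l}c_{li}\lambda_l\lambda_i=(\Lambda-h_l)\,b_l.$$
Fix $l$, and let $i,j$ be the other indices, with $\lambda_i\geq\lambda_j$. Let
$\gamma$ be $\frac12$ with probability $\frac47$ and $-\frac23$ with probability
$\frac37$, so that $\E\gamma=0$ and $\E\gamma^2=\frac13$. We use random vectors with
$$\zeta_l=-\frac2{\sqrt3},\qquad|\zeta_i|=\frac{\sqrt3}2(1+\gamma),\qquad
|\zeta_j|=\frac{\sqrt3}2(1-\gamma).$$
For these moduli,
$$\E\,Q=\tfrac43h_l+h_i+h_j+4(a_{li}+a_{lj})+2a_{ij}=\tfrac53(3-h_l).$$
In particular $h_l\leq3$, by \eqref{basic}. So $\rho_l>0$ whenever $b_l>0$. Hence
$P=C(\lambda)=\sum\rho_l$ is positive, and no $b_l$ equals $1$.

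Let $b_l>0$. Suppose that the phases are chosen so that
$(\re\E\zeta_i,\re\E\zeta_j)$ is a positive multiple of $(\lambda_i,\lambda_j)$, of
length $s$. Put $u=\re\E\,\zeta_i\overline{\zeta_j}$. Then \eqref{basic} gives
\begin{equation}\label{three}
\frac{4s}{\sqrt3}\,\frac{\rho_l}{\sqrt{b_l(1-b_l)}}-2uc_{ij}
=-\E\,C(\zeta)\leq\frac53(3-h_l)<\frac{5\rho_l}{3b_l}.
\end{equation}

First take the arguments of $\zeta_i$ and $\zeta_j$ to be $\phi$ and $\phi-\pi/2$,
where $\tan\phi=\lambda_j/\lambda_i$ and $0\leq\phi\leq\pi/4$. Then $s=\sqrt3/2$ and
$u=0$, and \eqref{three} gives $b_l<\frac{25}{61}$. This holds for all three indices,
so each $b_l$ exceeds $\frac{11}{61}$. Consequently
$\delta=\frac{\lambda_i-\lambda_j}{2(\lambda_i+\lambda_j)}$ lies in $[0,\frac16]$.

Next, for each value of $\gamma$, choose the phases so that
$$(1+\delta)\zeta_i+(1-\delta)\zeta_j=Z,\qquad Z=\frac2{\sqrt3}\sqrt{1+2\delta^2}.$$
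This is possible because the triangle inequalities
$|\delta+\gamma|\leq\frac23\leq Z/\sqrt3\leq\frac89\leq1+\delta\gamma$ hold. Since
$\E|\zeta_i|^2=\E|\zeta_j|^2=1$, we get $u=-\frac13$, and then
$$(\re\E\zeta_i,\re\E\zeta_j)=\frac2{3Z}\,(1+2\delta,1-2\delta).$$
This vector is proportional to $(\lambda_i,\lambda_j)$ and has length
$s\geq\sqrt{2/3}$.

We deduce that $\rho_l/P>\frac32b_l-\frac16$. This is clear if $2\rho_l>P$, because
$b_l<\frac49$. Otherwise $2c_{ij}\lambda_i\lambda_j=P-2\rho_l\geq0$, so
$c_{ij}\geq(P-2\rho_l)/(1-b_l)$. Put $\tau=\sqrt{2b_l/(1-b_l)}<\frac65$. Then
\eqref{three} gives $4\tau\rho_l+\tau^2(P-2\rho_l)<5\rho_l$, whence
$$\frac{\rho_l}{P}>\frac{\tau^2}{5-4\tau+2\tau^2}
=\frac32b_l-\frac16
+\frac{(\tau-1)^2(5+6\tau-5\tau^2)}{3(2+\tau^2)(5-4\tau+2\tau^2)}
\geq\frac32b_l-\frac16.$$
Summing over $l$ gives $1>1$, a contradiction.
\end{proof}

Equality can occur in Proposition~\ref{bound}. The following local statement will
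show that it cannot occur in the Bochner formula. We normalize curvature forms so
that $K_X$ has curvature $\omega$.

\begin{lem}\label{codazzi}
Consider a connected K\"ahler manifold of dimension $n\geq2$, not necessarily
complete, with $\operatorname{Ric}\omega=-\omega$ and nonpositive holomorphic
sectional curvature. Let $L$ be a Hermitian line bundle with curvature $\omega$. If
$q$ is a holomorphic section of $S^2\Omega^1\otimes L$ with
$\nabla_iq_{jk}=\nabla_jq_{ik}$, then $q=0$.
\end{lem}

\begin{proof}
Since $q$ is holomorphic, the Ricci identity reads
\begin{equation}\label{ricci}
-\nabla_{\bar l}\nabla_iq_{jk}
=\sum_p\bigl(A_{i\bar lj\bar p}\,q_{pk}+A_{i\bar lk\bar p}\,q_{jp}\bigr)
+\delta_{il}\,q_{jk}.
\end{equation}
At a given point, choose unitary frames in which $q_{jk}=\lambda_j\delta_{jk}$ with
$\lambda_j\geq0$.

Suppose first that at every point the $\lambda_j$ are all equal. Then
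$\sum_kq_{jk}\overline{q_{lk}}=f\delta_{jl}$ for a function $f$, and
$\sum_k\nabla_iq_{jk}\,\overline{q_{lk}}=(\nabla_if)\,\delta_{jl}$. Symmetry in $i,j$
shows that $f$ is constant, and then that $\nabla q=0$. The trace of \eqref{ricci}
over $i=l$ gives $(n+2)q=0$.

Otherwise, there is an open set on which the $\lambda_j$ are not all equal. We show
that this is impossible. The right side of \eqref{ricci} is symmetric in $i,j$.
Taking $(k,l)=(j,i)$ with $i\neq j$, we find
$(a_{ij}+1)\lambda_j=A_{j\bar ij\bar i}\,\lambda_i$. Together with the conjugate of
the same relation for $(j,i)$, this gives
$$(a_{ij}+1)(\lambda_i^2-\lambda_j^2)=0.$$
Let $V'$ be spanned by the frame vectors for which $\lambda_i$ is maximal, and $V''$
by the others. Denote their dimensions by $n'$ and $n''$. Then $a_{ij}=-1$ for all
mixed pairs. By the Einstein condition, the sum of the $A_{i\bar ik\bar k}$ over
indices $i,k$ of $V'$ is $n'(1+n'')$, and similarly for $V''$. Put
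$\mu^2=(1+n'')/(1+n')$. The mean of $A(v\otimes v)$ over the orbit of $v=v'+v''$ under
$U(V')\times U(V'')$ is therefore
$$2\mu^2|v'|^4-4|v'|^2|v''|^2+2\mu^{-2}|v''|^4=2B(v,\bar v)^2,$$
where $B(v,\bar v)=\mu|v'|^2-\mu^{-1}|v''|^2$. So the nonnegative quartic
$A(v\otimes v)$ vanishes on the real zero set of the irreducible indefinite quadratic
form $B$. It is then divisible by $B^2$, and $A(v\otimes v)=2B(v,\bar v)^2$.

This equation determines $B$ up to sign, so locally we can choose $B$ smooth. Its
eigenvalues lie in a finite set, so they are locally constant. Let $w$ be an
eigenvector of $B$ at a point, and put $\beta(v)=B(v,\bar w)$ and
$\varphi(u,v)=(\nabla_uB)(v,\bar w)$. Then $\beta(w)\neq0$ and $\varphi(\cdot,w)=0$. By
the second Bianchi identity, the form
$$T(u,v_1,v_2)=\tfrac12(\nabla_uA)(v_1,\bar w,v_2,\bar w)
=\varphi(u,v_1)\beta(v_2)+\beta(v_1)\varphi(u,v_2)$$
is totally symmetric. From $T(w,v,w)=T(v,w,w)=0$ we get $\varphi(w,\cdot)=0$. Then
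$T(u,v,w)=T(w,u,v)=0$ gives $\varphi=0$. Thus $B$ is parallel, and so are $V'$ and
$V''$. This forces $a_{ij}=0$ for mixed pairs, a contradiction.
\end{proof}

\begin{prop}\label{vanishing}
For each $n\geq2$ there is $\varepsilon_n>0$ with the following property. Let
$(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ with
$\operatorname{Ric}\omega=-\omega$ and nonpositive holomorphic sectional curvature.
Let $L$ be a line bundle such that $L\otimes K_X^{-1}$ is ample, or such that
$c_1(L)=t\,c_1(K_X)$ with $t\geq1-\varepsilon_n$. Then
$H^1(X,T_X\otimes L^{-1})=0$.
\end{prop}

\begin{proof}
Give $L$ a metric with curvature $\omega+\eta$. Let $e$ be a harmonic $(0,1)$-form
with values in $T_X\otimes L^{-1}$. Write $e_{ik}$ for its components in unitary
frames, $i$ being the form index. The Bochner--Kodaira--Nakano identity
$\Delta''=\Delta'+[\sqrt{-1}\,\Theta,\Lambda_\omega]$ (\cite[Chapter VII]{D}) gives
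$$0=\int_X\Bigl(|\nabla^{1,0}e|^2
+\sum\Theta_{i\bar jk\bar l}\,e_{ik}\overline{e_{jl}}
-\sum\Theta_{j\bar jk\bar l}\,e_{ik}\overline{e_{il}}\Bigr).$$
Here $\Theta_{i\bar jk\bar l}=-A_{i\bar jk\bar l}-(\delta_{ij}+\eta_{i\bar j})\delta_{kl}$.
If we diagonalize $\eta$, with eigenvalues $\eta_j$, this becomes
\begin{equation}\label{bochner}
\int_XD+\int_X\sum_{i,k}\Bigl(\sum_{j\neq i}\eta_j\Bigr)|e_{ik}|^2=0,
\qquad D=|\nabla^{1,0}e|^2+n|e|^2-A(e).
\end{equation}
By Proposition~\ref{bound}, $D\geq0$. If $L\otimes K_X^{-1}$ is ample, we can take
$\eta>0$, and then $e=0$. This also covers the case $t>1$.

For $t\leq1$, take $\eta=(t-1)\omega$. Then \eqref{bochner} reads
$\int D=(n-1)(1-t)\int|e|^2$. If no $\varepsilon_n$ exists, there is a sequence of
examples $(X_\nu,L_\nu,e_\nu)$ with $e_\nu\neq0$, $t_\nu\to1$ and
$\nu\int D_\nu\leq\int|e_\nu|^2$. We take a local limit.

The function $A(v\otimes v)$ is nonnegative and has mean $2/(n+1)$ on the unit
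sphere. So the curvature is bounded in terms of $n$. Since the metrics are Einstein,
the same is true of each covariant derivative of the curvature, by Shi's estimates
\cite{Shi}. Hence there is $r=r(n)>0$ such that every exponential map is a local
diffeomorphism on the ball $\mathbb B_{2r}$ of the tangent space, and the pulled-back
metrics and complex structures are relatively compact in $C^\infty$ (see \cite{H}).
The same holds for the connection forms of $L_\nu$, in the trivialization by radial
parallel transport.

The geodesic flow preserves the Liouville measure. So, for every continuous function
$F$ and every $s>0$,
$$\int_{X_\nu}\int_{\mathbb B_s}F(\exp_xv)\,dv\,dx
=\operatorname{vol}(\mathbb B_s)\int_{X_\nu}F.$$
We can therefore choose a point $x_\nu$, and rescale $e_\nu$, so that after pulling
back by $\exp_{x_\nu}$,
$$\int_{\mathbb B_r}|e_\nu|^2\,dv=1,\qquad
\int_{\mathbb B_{2r}}\bigl(|e_\nu|^2+\nu D_\nu\bigr)\,dv\leq3\cdot4^n.$$
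The $e_\nu$ are harmonic. By interior elliptic estimates, a subsequence of all these
data converges smoothly on compact subsets of $\mathbb B_{2r}$. In the limit we obtain
a metric and a line bundle as in Lemma~\ref{codazzi}, and a form $e\neq0$ with
$\bar\partial e=0$ and $D=0$.

Proposition~\ref{bound}, applied to the symmetric part of $e$, shows that $D=0$ forces
$e$ to be symmetric and $\nabla^{1,0}e=0$. Thus $q_{jk}=\overline{e_{jk}}$ is a nonzero
holomorphic section of $S^2\Omega^1\otimes L$. The equation $\bar\partial e=0$ says
that $\nabla_iq_{jk}=\nabla_jq_{ik}$. This contradicts Lemma~\ref{codazzi}.
\end{proof}

Now let $X\subset Y$ be as in the theorem. The normal sequence
$$0\to T_X\to T_Y|_X\to N\to0$$
does not split. In cases (a) and (b), a splitting would make $T_X$ globally generated,
although $K_X$ is ample. In case (c), it would make $N^{-1}$ a quotient of the ample
bundle $\Omega^1_Y|_X$, although $N$ is ample. Hence $H^1(X,T_X\otimes N^{-1})\neq0$.

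On the other hand, by adjunction, $N\otimes K_X^{-1}=\mathcal O_X(n+2)$ in case (a),
$N=K_X$ in case (b), and $c_1(N)=\frac{d}{d+1}c_1(K_X)$ in case (c). In the last case
we require $d+1\geq1/\varepsilon_n$. If the holomorphic sectional curvature of $\omega$
were nonpositive, Proposition~\ref{vanishing} would give
$H^1(X,T_X\otimes N^{-1})=0$. It is therefore positive somewhere.\hfill$\Box$

\end{document}
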